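\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}{\mathrm{sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}

\title{Vertex cuts and the homology of $n$ particles on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to all degrees the structure theorem for the first homology group of the $n$-particle configuration space of a graph. For every finite connected graph and every $n$, each integral homology group is a direct sum, over vertex cuts, of certain core groups, with multiplicities given by explicit sums of binomial coefficients. The core groups do not depend on $n$. They are computed by a finite complex of quotients of the exterior algebra of the cycle space. In degree one the multiplicities are the known numbers of anyon phases at cut vertices. As applications we determine the growth of each type of torsion from the cores, and we evaluate the pure exchange part of the core for graphs of valence at most three.
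\end{abstract}

\section{Introduction}

A system of $n$ identical particles in a space $X$ is described by the space $C_n(X)$ of $n$-point subsets of $X$. Since the work of Leinaas and Myrheim \cite{LM}, quantum statistics has been understood as a feature of the topology of this space. Abelian statistics are the characters of $H_1(C_n(X))$. Non-abelian statistics are flat unitary bundles. The Chern classes of such bundles are torsion classes, so their study calls for the higher homology groups with integer coefficients \cite{MS19}.

For a finite connected graph $\Gamma$ the first homology group is known. Ko and Park \cite{KP} computed it by discrete Morse theory. Harrison, Keating, Robbins and Sawicki \cite{HKRS} obtained it from relations between exchange phases, and explained its physical content. For $n\geq2$,
\begin{equation}\label{eq:H1}
H_1(C_n(\Gamma))\cong \Z^{\beta_1(\Gamma)+N_2+N_3}\oplus\Z_2^{N_3'}\oplus\bigoplus_v\Z^{N_1(v,n)}.
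\end{equation}
Here $\beta_1$ is the first Betti number, $N_2$ counts the phases attached to $2$-vertex cuts, and $N_3$ and $N_3'$ count the planar and non-planar $3$-connected components. The last sum is over cut vertices. If $v$ has valence $\nu$ and its removal leaves $\mu$ components, then
\begin{equation}\label{eq:N1}
N_1(v,n)=(\nu-2)\binom{n+\mu-2}{\mu-1}-\binom{n+\mu-2}{\mu-2}-(\nu-\mu-1).
\end{equation}
Thus $H_1$ consists of one group that is independent of $n$ and an explicit contribution from each cut vertex.

In higher degrees there are exact results for particular families. These include trees \cite{MS17,Ramos}, and wheels, $K_{3,3}$ and $K_{2,p}$ \cite{MS19}. There are also machine computations for small graphs \cite{DC}, and generators of $H_2$ for planar graphs \cite{AK}. For a general graph, An, Drummond-Cole and Knudsen proved that each Betti number is eventually a polynomial in $n$, and found its degree \cite{ADK20} and leading coefficient \cite{ADK22}. They deduced that torsion grows more slowly than rank. Recently An \cite{An} showed that torsion of every finite order occurs. To our knowledge, no counterpart of \eqref{eq:H1} has been given that covers all graphs and all degrees.

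Here we prove such a formula. For every finite connected graph with at least one edge, and all $i,n\geq0$,
\begin{equation}\label{eq:intro}
H_i(C_n(\Gamma);\Z)\;\cong\;\bigoplus_{A}\ \bigoplus_{w}\ \cH_{i-|A|,\,w}(\Gamma_A)^{\oplus N(A,\,n-w)} .
\end{equation}
The first sum is over the vertex cuts $A$, including the empty one, and $\Gamma_A$ is the graph cut open at $A$. The multiplicity $N(A,m)$ is the explicit sum of binomial coefficients \eqref{eq:N}. It depends only on valences and on numbers of components. The \emph{core groups} $\cH_{j,w}$ of Definition~\ref{def:core} are built from the cycle space of the graph. They do not depend on $n$, and they vanish unless $j\leq w\leq 2j$. For $i=1$ the empty cut gives the first two summands of \eqref{eq:H1}, and $N(\{v\},n)=N_1(v,n)$.

Formula \eqref{eq:intro} determines the dependence on $n$ completely, torsion included. We do not obtain a closed form for all the cores of degree $j\geq2$. The description available in degree one cannot persist: these groups are not determined by the pieces of the decomposition along $2$-vertex cuts (section~\ref{sec:cores}), and by \cite{An} and \eqref{eq:intro} they contain cyclic summands of every prime power order.

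The proof starts from the chain complex of \'Swi\k{a}tkowski \cite{Sw}, in the form given in \cite{ADK19,ADK20}. Our cuts are the well-separating sets of \cite{ADK20}, and products of Y-exchanges at such sets are the tori that account for the leading term in \cite{ADK22}. To reach the remaining classes we enlarge the complex and filter it using a generic basis at each vertex. The use of generic bases, and the inequalities that index our multiplicities, are adapted from the work of Conca and Tsakiris \cite{CT} on products of linear ideals. The underlying passage from subspaces to generic vectors is classical in matroid theory \cite{Helgason}. A complex of products of ideals similar to our core complex appears, for polynomial rings, in \cite{Derksen}.

Section~\ref{sec:examples} illustrates the result. Sections~\ref{sec:conf} and~\ref{sec:cores} define the multiplicities and the cores, and section~\ref{sec:inside} locates the cores inside the $n$-particle complex. The main result is Theorem~\ref{thm:main} in section~\ref{sec:main}. The last section treats torsion and graphs of valence at most three.

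\section{Homology and connectivity}\label{sec:examples}

We begin with some special cases of \eqref{eq:intro}, which are derived in section~\ref{sec:low}. We write $\nu(v)$ for the valence of $v$, and $\cH_j(\Gamma)$ for $\bigoplus_w\cH_{j,w}(\Gamma)$.

\subsection{$3$-connected graphs}

On a simple $3$-connected graph $H_1$ is independent of $n\geq2$, but $H_2$ is not. When exchanges take place at both ends of an edge, the other particles on that edge are trapped. This accounts for all of the growth: for $n\geq4$,
\begin{equation}\label{eq:3conn}
H_2(C_n(\Gamma))\cong\cH_2(\Gamma)\oplus\Z^{(n-3)\sum_{xy}(\nu(x)-2)(\nu(y)-2)},
\end{equation}
where the sum is over the edges. Larger cuts enter in higher degrees. For example, for $n\geq6$,
\begin{equation}\label{eq:K5}
H_3(C_n(K_5))\cong\cH_3(K_5)\oplus\Z^{40(n-4)+80\binom{n-3}{3}+120\binom{n-4}{2}+60(n-5)}.
\end{equation}
The rank increases by $580$ from $n=6$ to $n=7$. This agrees with the values $381$ and $961$ computed in \cite{MS19}.

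\subsection{$2$-connected graphs}

For a $2$-connected graph and $n\geq4$, the group $H_2(C_n(\Gamma))$ is again the sum of $\cH_2(\Gamma)$ and a free group. Suppose that removing the two points $x$ and $y$, both vertices of valence at least three, leaves $\mu\geq2$ components. This pair contributes
\begin{equation}\label{eq:2conn}
\sum_{\substack{s,t\geq0\\ s+t\leq\mu-2}}(\nu(x)-2-s)(\nu(y)-2-t)\binom{n+\mu-s-t-5}{\mu-s-t-1}
\end{equation}
to the rank, and there are no other contributions. In particular the torsion of $H_2$ is the same for all $n\geq4$.

\subsection{$1$-connected graphs}

Cut vertices make the torsion of $H_2$ grow, because an exchange at a cut vertex can be combined with a Bose--Fermi class elsewhere. For any connected graph and $n\geq4$,
\begin{equation}\label{eq:1conn}
\Tors H_2(C_n(\Gamma))\cong\Tors\cH_2(\Gamma)\oplus\Z_2^{\sum_vN_3'(\Gamma_v)\,N_1(v,n-2)}.
\end{equation}
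The sum is over cut vertices, and $N_3'(\Gamma_v)$ counts the non-planar $3$-connected components of the graph cut open at $v$.

\section{Graph configuration spaces}\label{sec:conf}

Graphs are finite, and may have loops and multiple edges. Throughout, $\Gamma$ is connected, with vertex set $V$ and edge set $E\neq\emptyset$. Homology has integer coefficients.

\subsection{Cuts and multiplicities}

For $A\subseteq V$, let $\Gamma_A$ be obtained by replacing each $v\in A$ with $\nu(v)$ vertices of valence one, one for each half-edge at $v$. Let $\mu(A)$ be the number of components of $\Gamma_A$. Note that an edge with both ends in $A$ is a component by itself.

\begin{definition}
A set $A$ of vertices of valence at least three is a \emph{cut} if $\mu(A\setminus\{v\})<\mu(A)$ for every $v\in A$. The empty set is a cut.
\end{definition}

For any $A\subseteq V$ put
\[
P(A)=\Big\{a\in\Z_{\geq0}^A:\ \sum_{v\in B}a_v<\mu(A)-\mu(A\setminus B)\ \text{ for all }\emptyset\neq B\subseteq A\Big\},
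\]
and write $|a|=\sum_v a_v$. We define $N(A,m)=0$ for $m<2|A|$, and otherwise
\begin{equation}\label{eq:N}
N(A,m)=\sum_{a\in P(A)}\binom{m-2|A|+\mu(A)-|a|-1}{\mu(A)-|a|-1}\prod_{v\in A}\big(\nu(v)-2-a_v\big).
\end{equation}
Cutting at $v$ creates at most $\nu(v)-1$ new components. Hence $a_v\leq\nu(v)-2$ for $a\in P(A)$, and no term of \eqref{eq:N} is negative. If $A$ is not a cut then $N(A,m)=0$ for all $m$. If $A$ is a cut then $0\in P(A)$. In that case $N(A,m)$ is, for $m\geq2|A|$, a positive polynomial in $m$ with leading term
\begin{equation}\label{eq:lead}
\frac{m^{\mu(A)-1}}{(\mu(A)-1)!}\prod_{v\in A}(\nu(v)-2).
\end{equation}
In particular $N(\emptyset,m)=1$ for $m\geq0$.

\subsection{The chain complex}

Let $R=\Z[E]=\Sym(\Z^E)$ be the polynomial ring on the edges. Let $W_v$ be the group of integer combinations of the half-edges at $v$ whose coefficients sum to zero. It is free of rank $d_v=\nu(v)-1$. For $S\subseteq V$ put $W_S=\bigoplus_{v\in S}W_v$. Sending each half-edge to its edge defines $\phi:W_V\to\Z^E$.

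All complexes carry a homological \emph{degree} and a \emph{weight}, which counts particles. Edges have degree $0$ and weight $1$, and elements of $W_v$ have degree $1$ and weight $1$. Let $\partial$ be the $R$-linear odd derivation of $R\otimes\Lambda W_V$ with $\partial x=\phi(x)$ for $x\in W_V$. The \emph{reduced \'Swi\k{a}tkowski complex} is the subcomplex
\[
\cS=\bigotimes_{v\in V}\cS_v,\qquad \cS_v=R\otimes\Lambda^{\leq1}W_v,
\]
where the product over the vertices is taken over $R$.

\begin{theorem}[{\cite[Theorem 4.5, Proposition 4.9]{ADK19}, \cite[Theorem 2.10]{ADK20}}]\label{thm:Sw}
The group $H_i(C_n(\Gamma))$ is isomorphic to the homology of $\cS$ in degree $i$ and weight $n$. Multiplication by $e\in E$ corresponds to adding a particle on $e$.
\end{theorem}

\begin{fact}\label{fact:exact}
If $V=A\sqcup S$, there is an exact sequence
\[
0\to H_1(\Gamma_A)\to W_S\xrightarrow{\ \phi\ }\Z^E\to H_0(\Gamma_A)\to0 .
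\]
Hence $U_S=\phi(W_S)$ is a direct summand of $\Z^E$ of rank $|E|-\mu(A)$, and $H_1(\Gamma_A)$ is a direct summand of $W_S$.
\end{fact}

Indeed, an element of the kernel gives opposite values to the two halves of each edge. These values sum to zero at each vertex of $S$ and vanish at $A$, so they form a $1$-cycle of $\Gamma_A$. In the cokernel, two edges are identified whenever they share a vertex of $S$.

\section{Core groups}\label{sec:cores}

Let $G$ be any finite graph. An oriented edge defines a class in $H^1(G)$, which measures the flow of a cycle through that edge. Let $L_v\subseteq H^1(G)$ be spanned by the classes of the edges at $v$, and let $I_v$ be the ideal of the exterior algebra $\Lambda H^1(G)$ generated by $L_v$. For a set $B$ of vertices put
\[
J_B=\prod_{v\in B}I_v^2,\qquad M_B=\Lambda H_1(G)/J_B^{\perp}.
\]
Here $J_B^\perp$ is the annihilator of $J_B$ under the pairing of $\Lambda H^1(G)$ with $\Lambda H_1(G)$, and $M_\emptyset=\Lambda H_1(G)$. Each $M_B$ is free abelian. We write $M_B^w$ for its part of exterior degree $w$. One may think of $\Lambda^wH_1(G)$ as describing $w$ particles that travel independently around cycles, and of $M_B^w$ as recording simultaneous collisions at the vertices of $B$.

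Since $J_{B\cup\{v\}}\subseteq J_B$, there are quotient maps $M_B\to M_{B\cup\{v\}}$. Introduce anticommuting symbols $\epsilon_v$ of degree $-1$ and weight $0$, with $\epsilon_v^2=0$. Let $\epsilon_B$ be their product over $B$, in a fixed order.

\begin{definition}\label{def:core}
The \emph{core complex} of $G$ is $\cM(G)=\bigoplus_B\epsilon_BM_B$, with differential $\epsilon_Bz\mapsto\sum_{v\notin B}\epsilon_v\epsilon_Bz$. The summand $\epsilon_BM_B^w$ has weight $w$ and degree $w-|B|$. The \emph{core group} $\cH_{j,w}(G)$ is the homology in degree $j$ and weight $w$.
\end{definition}

In other words, $\cH_{j,w}(G)$ is the homology at the term $|B|=w-j$ of
\[
0\to\Lambda^wH_1(G)\to\bigoplus_{|B|=1}M_B^w\to\bigoplus_{|B|=2}M_B^w\to\cdots .
\]
Since $M_B^w=0$ for $w<2|B|$, we have
\begin{equation}\label{eq:range}
\cH_{j,w}(G)=0\quad\text{unless}\quad 0\leq j\leq w\leq\min(2j,\beta_1(G)).
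\end{equation}
Moreover $\cH_{0,0}(G)=\Z$ and $\cH_{1,1}(G)=H_1(G)$.

Three further properties follow from the definition. A vertex of valence at most two has $I_v^2=0$ and can be ignored. No cycle passes through a bridge, so deleting a bridge does not change $\cM(G)$. Finally, $\cM(G\sqcup G')=\cM(G)\otimes\cM(G')$.

\paragraph{First examples}
\begin{itemize}
\item For a forest the only core group is $\cH_{0,0}=\Z$. For a graph with exactly one cycle there is also $\cH_{1,1}=\Z$.

\item Let $G$ consist of two vertices joined by $\mu$ edges. Both groups $L_v$ equal $H^1(G)$, so $M_B^w=\Lambda^wH_1(G)$ whenever $w\geq2|B|$. The complex is exact for $w\geq4$, and it is a diagonal embedding for $w=2,3$. Hence $\cH_{1,2}=\Z^{\binom{\mu-1}{2}}$ and $\cH_{2,3}=\Z^{\binom{\mu-1}{3}}$. The first exponent is the number of phases that \cite{HKRS} attaches to a $2$-vertex cut.

\item Let $G$ be a square with two of its sides doubled, so that $\beta_1(G)=3$. In weight three the complex is the diagonal map $\Z\to\Z^k$, where $k$ is the number of vertices of valence at least three. Thus $\cH_{2,3}=\Z^3$ if the doubled sides are opposite, and $\cH_{2,3}=\Z^2$ if they are adjacent. The two graphs have the same pieces in their decompositions along $2$-vertex cuts. So in degree two these pieces no longer determine the core.
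\end{itemize}

\section{Cores inside the $n$-particle complex}\label{sec:inside}

\subsection{An enlarged complex}

The complex $\cS_v$ allows at most one particle to move through $v$. We now allow any number, and add generators that cancel the excess. Put
\[
T_v=R\otimes\Big(\Lambda W_v\ \oplus\ \epsilon_v\big(\Lambda W_v/\Lambda^{\leq1}W_v\big)\Big),\qquad
Dz=\partial z+\epsilon_vz,\quad D(\epsilon_vz)=-\epsilon_v\partial z .
\]
For $S\subseteq V$ let $T_S$ be the tensor product over $R$ of the $T_v$ with $v\in S$, and let $T=T_V$. Then
\[
T_S=R\otimes\bigoplus_{B\subseteq S}\epsilon_BQ_B,\qquad
Q_B=\bigotimes_{v\in B}\big(\Lambda W_v/\Lambda^{\leq1}W_v\big)\otimes\bigotimes_{v\in S\setminus B}\Lambda W_v .
\]
We regard $Q_B$ as a quotient of $\Lambda W_S$. The differential is $D=\partial+\sum_{v\in S}\epsilon_v$, where $\partial$ anticommutes with each $\epsilon_v$.

\begin{lemma}\label{lem:T}
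The inclusion $\cS\to T$ induces an isomorphism on homology.
\end{lemma}

\begin{proof}
Up to a shift, $T_v/\cS_v$ is the mapping cone of the identity of $R\otimes(\Lambda W_v/\Lambda^{\leq1}W_v)$, so it is acyclic. Thus $\cS_v\to T_v$ is a quasi-isomorphism of bounded complexes of free $R$-modules, and hence a homotopy equivalence. A tensor product of homotopy equivalences is a homotopy equivalence.
\end{proof}

The complex $T$ contains two simple kinds of cycle. First, for $x,x'\in W_v$ the element $\epsilon_vxx'$ is a cycle of degree $1$ and weight $2$, homologous to $-\partial(xx')\in\cS_v$. If $x=h_2-h_1$ and $x'=h_3-h_1$ for three half-edges at $v$, it represents the exchange of two particles on the corresponding Y-subgraph. We then call it a \emph{Y-cycle}. The second kind comes from the cores.

\begin{lemma}\label{lem:embed}
Let $V=A\sqcup S$. The inclusion $H_1(\Gamma_A)\subseteq W_S$ identifies $\cM(\Gamma_A)$ with a subcomplex of $T_S$.
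\end{lemma}

\begin{proof}
The vertices of $\Gamma_A$ outside $S$ have valence one, so only sets $B\subseteq S$ matter. The group $Q_B$ is free. Its dual is the ideal $\prod_{v\in B}(W_v^*)^2$ of $\Lambda W_S^*$. By Fact~\ref{fact:exact}, restriction $\Lambda W_S^*\to\Lambda H^1(\Gamma_A)$ is a surjective ring homomorphism. It maps $W_v^*$ onto $L_v$, and hence maps this ideal onto $J_B$. Therefore the kernel of $\Lambda H_1(\Gamma_A)\to Q_B$ is $J_B^\perp$, and $M_B$ embeds in $Q_B$. Since $\partial$ vanishes on $\Lambda H_1(\Gamma_A)$, the differential $D$ restricts to that of Definition~\ref{def:core}.
\end{proof}

\subsection{Generic bases}

Fix a prime $p$, and let $\cO$ be the localization of $\Z[t]$ at the prime ideal $(p)$. This is a discrete valuation ring with uniformizer $p$. It is flat over $\Z$, and its residue field $\F=\F_p(t)$ is infinite. For a finitely generated abelian group $H$, the $\cO$-module $H\otimes\cO$ determines the rank and the $p$-primary part of $H$.

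\emph{For the rest of this section all groups and complexes are tensored with $\cO$, without change of notation.} A bar denotes the image in $\F^E$ of an element or submodule of $\cO^E$.

Suppose that a basis $x_{v,1},\dots,x_{v,d_v}$ of each $W_v$ is given. For a set $X$ of indices $(v,j)$, let $\langle X\rangle\subseteq\F^E$ be the span of the corresponding vectors $\overline{\phi(x_{v,j})}$. For $B\subseteq V$ let $X_B$ be the set of indices in $X$ with $v\in B$.

\begin{lemma}\label{lem:generic}
The bases can be chosen so that, for every $X$ and every $(v,j)\notin X$,
\begin{equation}\label{eq:exchange}
\overline{\phi(x_{v,j})}\in\langle X\rangle\quad\Longrightarrow\quad\overline{\phi(W_v)}\subseteq\langle X\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\dim\langle X\rangle$ as a function of the bases modulo $p$, that is, as a function on $\prod_vGL_{d_v}(\F)$. It attains its maximum on a non-empty Zariski open set. As $\F$ is infinite, one choice attains the maximum for all $X$ at once. Lift this choice to $\cO$. By permuting basis vectors we see that the maximum depends only on the numbers $|X_{\{v\}}|$. So if adjoining one new index at $v$ does not increase the dimension, then neither does adjoining any other.
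\end{proof}

Fix such bases. For an integer vector $b=(b_v)_{v\in V}$ with $0\leq b_v\leq d_v$, define
\[
U(b)=\sum_{v\in V}\ \sum_{j>b_v}\cO\,\phi(x_{v,j}),\qquad
A(b)=\big\{v:\ \overline{\phi(W_v)}\not\subseteq\overline{U(b)}\big\}.
\]
We say that $b$ \emph{spans} $S$ if the vectors $\phi(x_{v,j})$ with $v\in S$ and $j>b_v$ generate $U_S$. This depends only on the coordinates of $b$ in $S$. The next lemma explains the inequalities that define $P(A)$.

\begin{lemma}\label{lem:type}
Let $V=A\sqcup S$, and put $a_v=d_v-b_v$ for $v\in A$. Then $A(b)=A$ if and only if $a\in P(A)$ and $b$ spans $S$. In that case the $|a|$ vectors $\phi(x_{v,j})$ with $v\in A$ and $j>b_v$ are a basis of a submodule $U'$, and $U(b)=U_S\oplus U'$ is a direct summand of $\cO^E$ of corank $\mu(A)-|a|$.
\end{lemma}

\begin{proof}
Suppose that $A(b)=A$. Let $X=\{(v,j):j>b_v\}$, and let $X'$ be the union of $X$ with all the indices at vertices of $S$. Then $\langle X'\rangle=\langle X\rangle$. If the vector of some $(v,j)\in X_A$ lay in $\langle X'\setminus\{(v,j)\}\rangle$, then \eqref{eq:exchange} would give $v\notin A(b)$. So the $|a|$ vectors indexed by $X_A$ are linearly independent modulo $\overline{U_S}$. It follows that
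\[
\dim\overline{U_S}+|a|=\dim\langle X\rangle\leq\dim\langle X_S\rangle+|a|,
\]
whence $\langle X_S\rangle=\overline{U_S}$. Since $U_S$ is a direct summand, Nakayama's lemma shows that $b$ spans $S$. It also shows that a basis of $U_S$, together with the $|a|$ vectors in the statement, is part of a basis of $\cO^E$. This proves the last assertion.

Now let $\emptyset\neq B\subseteq A$. The space $\overline{U_S}+\langle X_B\rangle$ lies in $\langle X\rangle$, so it is a proper subspace of $\overline{U_{S\cup B}}$. By Fact~\ref{fact:exact},
\[
\sum_{v\in B}a_v<\dim\overline{U_{S\cup B}}-\dim\overline{U_S}=\mu(A)-\mu(A\setminus B).
\]
Thus $a\in P(A)$.

Conversely, suppose that $a\in P(A)$ and $b$ spans $S$. Then $A(b)\subseteq A$. Put $B=A\setminus A(b)$. By the first part, applied to the set $A(b)$, the vector $b$ spans $S\cup B$. Hence $\dim\overline{U_{S\cup B}}\leq\dim\overline{U_S}+\sum_{v\in B}a_v$. Since $a\in P(A)$, this forces $B=\emptyset$.
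\end{proof}

\subsection{Levels}

The complex $T_S$ has an $R$-basis of monomials $\epsilon_Bx_\sigma$. Here $\sigma=(\sigma_v)_{v\in S}$ is a family of subsets $\sigma_v\subseteq\{1,\dots,d_v\}$ with $|\sigma_v|\geq2$ for $v\in B$, and $x_\sigma$ is the ordered product of the $x_{v,j}$ with $j\in\sigma_v$. The \emph{level} of this monomial is the vector $(b_v)_{v\in S}$ given by
\[
b_v=\begin{cases}\text{the second smallest element of }\sigma_v,& v\in B,\\ 0,& v\notin B.\end{cases}
\]
Each term of $D$ adds a vertex to $B$ or deletes an element of some $\sigma_v$. This gives the following.

\begin{fact}\label{fact:level}
No term of $D$ decreases a coordinate of the level. The terms that preserve the level are exactly those that delete some $j>b_v$ from some $\sigma_v$.
\end{fact}

The differential of $T_S$ has coefficients in the subring $\Sym U_S$ of $R$. By Fact~\ref{fact:level}, the monomials whose level does not span $S$ generate a subcomplex. Let $Q_B^{\spn}$ be the quotient of $Q_B$ by these monomials. We obtain a complex
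\[
T_S^{\spn}=\Sym U_S\otimes\bigoplus_{B\subseteq S}\epsilon_BQ_B^{\spn}.
\]

\begin{lemma}\label{lem:core}
Let $V=A\sqcup S$. The map $\cM(\Gamma_A)\to T_S^{\spn}$ induced by Lemma~\ref{lem:embed} is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both sides by $|B|$. It then suffices to show, for each $B\subseteq S$, that $M_B$ maps isomorphically onto the homology of $(\Sym U_S\otimes Q_B^{\spn},\partial)$.

\emph{Surjectivity.} Choose a basis $u_1,\dots,u_r$ of $U_S$ and write $\partial=\sum_ku_k\iota_k$. The $\iota_k$ are contraction operators on $\Lambda W_S$, and they descend to $Q_B^{\spn}$. Put $\tau=\iota_1\cdots\iota_r$. Call a module $Q$ over the exterior algebra on the $\iota_k$ \emph{good} if the homology of $(\Sym U_S\otimes Q,\partial)$ vanishes in positive polynomial degrees and equals $\tau Q$ in polynomial degree zero. The second condition says that $\bigcap_k\ker\iota_k=\tau Q$.

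An extension $0\to Q'\to Q\to Q''\to0$ of good modules is good. The vanishing follows from the long exact sequence. Suppose that $z\in Q$ is killed by every $\iota_k$. Since $Q''$ is good, there is $y\in Q$ with $z-\tau y\in Q'$. This difference is killed by every $\iota_k$, so it lies in $\tau Q'$.

Let $W'\subseteq W_S$ be a submodule with $\phi(W')=U_S$, and let $N'=W'\cap\ker\phi$. Then $W'\cong N'\oplus U_S$. So $\Sym U_S\otimes\Lambda W'$ is the tensor product of $\Lambda N'$ with the Koszul complex of the variables $u_1,\dots,u_r$. Its homology is $\Lambda N'=\tau\Lambda W'$, and therefore $\Lambda W'$ is good. Taking $W'=W_S$ gives $\tau\Lambda W_S=\Lambda H_1(\Gamma_A)$.

Now filter $Q_B^{\spn}$ by the sum of the coordinates of the level. By Fact~\ref{fact:level}, the graded pieces are direct sums of modules $\Lambda W'$, where $W'$ is generated by the $x_{v,j}$ with $v\in S$ and $j>b_v$, for a level $b$ that spans $S$. Hence $Q_B^{\spn}$ is good. The homology in question is thus $\tau Q_B^{\spn}$. This is the image of $\tau\Lambda W_S=\Lambda H_1(\Gamma_A)$, which is the image of $M_B$.

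\emph{Injectivity.} There are no boundaries in polynomial degree zero, so we must show that $M_B\to Q_B^{\spn}$ is injective. Let $z=\sum_\sigma z_\sigma x_\sigma\in\Lambda H_1(\Gamma_A)$ have non-zero image in $Q_B$. Among the $\sigma$ with $z_\sigma\neq0$ and $|\sigma_v|\geq2$ for all $v\in B$, choose one for which the level $b$ of $\epsilon_Bx_\sigma$ has the least coordinate sum. It is enough to prove that $b$ spans $S$.

Suppose that it does not. Extend $b$ by $b_v=d_v$ for $v\in A$, so that $U(b)\subsetneq U_S$. Put $B'=A(b)\cap S$. By Lemma~\ref{lem:type}, applied to the set $A(b)$, the module $U(b)$ is a direct summand of $\cO^E$ and contains $\phi(W_v)$ for every $v\in S\setminus B'$. In particular $B'\neq\emptyset$. Each $v\in B'$ has $b_v>0$, so it lies in $B$. Also $\phi(x_{v,b_v})\notin U(b)$ for $v\in B'$, by \eqref{eq:exchange}. As $\cO$ is an infinite domain, there is a linear form $\lambda$ on $\cO^E$ that vanishes on $U(b)$ and has $\lambda\phi(x_{v,b_v})\neq0$ for all $v\in B'$.

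Let $(y_{v,j})$ be the basis of $W_S^*$ dual to $(x_{v,j})$, and put
\[
\theta_v=\sum_{j\leq b_v}\lambda\phi(x_{v,j})\,y_{v,j}\qquad(v\in B').
\]
Then $\sum_{v\in B'}\theta_v=\lambda\phi$ on $W_S$, and this form vanishes on $H_1(\Gamma_A)$. Hence the exterior product of the $\theta_v$ restricts to zero in $\Lambda H^1(\Gamma_A)$.

Let $\omega$ be obtained from the dual monomial $y_\sigma$ by replacing the factor $y_{v,b_v}$ with $\theta_v$ for every $v\in B'$. We have just seen that $\omega(z)=0$. On the other hand, $\omega$ is a non-zero multiple of $y_\sigma$ plus a combination of other monomials $y_{\sigma'}$. Each $\sigma'$ arises from $\sigma$ by replacing some of the elements $b_v\in\sigma_v$ with smaller numbers outside $\sigma_v$. This preserves the size of each set and strictly lowers the coordinate sum of the level. So $z_{\sigma'}=0$ by the choice of $\sigma$. Thus $\omega(z)$ is a non-zero multiple of $z_\sigma$, a contradiction.
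\end{proof}

\section{$n$-particle homology of an arbitrary graph}\label{sec:main}

\subsection{The formula in all degrees}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite connected graph with at least one edge. For all $i,n\geq0$,
\begin{equation}\label{eq:main}
H_i(C_n(\Gamma);\Z)\;\cong\;\bigoplus_{\substack{A\text{ a cut}\\ |A|\leq i}}\ \ \bigoplus_{w=i-|A|}^{2(i-|A|)}\ \cH_{i-|A|,\,w}(\Gamma_A)^{\oplus N(A,\,n-w)},
\end{equation}
where $N$ is given by \eqref{eq:N} and $\cH$ by Definition~\ref{def:core}. As a $\Z[E]$-module, $\bigoplus_{i,n}H_i(C_n(\Gamma))$ is generated by the products of a core class of $\Gamma_A$ with one Y-cycle at each vertex of $A$, as $A$ runs over the cuts.
\end{theorem}

\begin{proof}
Fix a prime $p$ and work over $\cO$, with the bases of Lemma~\ref{lem:generic}. By Theorem~\ref{thm:Sw} and Lemma~\ref{lem:T}, we have to compute the homology of $T$.

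\emph{The filtration.} A monomial of $T$ of level $b$ has \emph{type} $(A,a)$, where $A=A(b)$ and $a=(d_v-b_v)_{v\in A}$. Its \emph{rank} is
\[
\dim\overline{U(b)}=|E|-\mu(A)+|a|,
\]
which depends only on the type. Let $F_r$ be the $R$-span of the monomials of rank at most $r$. If $b\leq b'$ coordinatewise then $U(b')\subseteq U(b)$, so $F_r$ is a subcomplex by Fact~\ref{fact:level}. If in addition the ranks agree, then $\overline{U(b')}=\overline{U(b)}$. In that case $A(b')=A(b)$ and $|a'|=|a|$, and $a'\leq a$ gives $a'=a$. Hence the complex $F_r/F_{r-1}$ is a direct sum of subcomplexes, one for each type of rank $r$.

\emph{The summands.} Fix $V=A\sqcup S$ and $a\in P(A)$, and put $b_v=d_v-a_v\geq1$ for $v\in A$. By Lemma~\ref{lem:type}, a monomial has type $(A,a)$ exactly when its level has these coordinates on $A$ and spans $S$. At $v\in A$ such a monomial has the form $\epsilon_vx_{v,c_v}x_{v,b_v}$, with $1\leq c_v<b_v$, times a product of vectors $x_{v,j}$ with $j>b_v$. The number of choices of $c=(c_v)_{v\in A}$ is
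\[
\prod_{v\in A}(b_v-1)=\prod_{v\in A}(\nu(v)-2-a_v).
\]
For each choice put
\[
Y_c=\prod_{v\in A}\epsilon_vx_{v,c_v}x_{v,b_v}\in T_A .
\]
This is a cycle of degree $|A|$ and weight $2|A|$.

Take $U'$ as in Lemma~\ref{lem:type}, and choose $U''=U''_{A,a}$ with $\cO^E=U_S\oplus U'\oplus U''$. It has rank $\mu(A)-|a|$, and $R=\Sym U_S\otimes\Sym U'\otimes\Sym U''$. By Fact~\ref{fact:level}, the summand of type $(A,a)$ is the complex
\begin{equation}\label{eq:summand}
\bigoplus_c\ T_S^{\spn}\otimes\cO Y_c\otimes\big(\Sym U'\otimes\Lambda U'\big)\otimes\Sym U''.
\end{equation}
The factor in brackets is the Koszul complex of a basis of $U'$, so the inclusion of the constants $\cO$ into it is a quasi-isomorphism. The factors $\cO Y_c$ and $\Sym U''$ have zero differential.

\emph{The comparison map.} Using Lemma~\ref{lem:embed} and $T=T_S\otimes_RT_A$, define
\[
\Psi:\ \bigoplus_{A\subseteq V}\ \bigoplus_{a\in P(A)}\ \bigoplus_c\ \cM(\Gamma_A)\otimes\cO Y_c\otimes\Sym U''_{A,a}\longrightarrow T,
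\qquad \kappa\otimes Y_c\otimes f\longmapsto f\kappa Y_c .
\]
This is a chain map, because each $Y_c$ is a cycle. It preserves degree and weight. Filter its source by the rank of $(A,a)$.

Let $(A,a)$ have rank $r$. Every monomial of $f\kappa Y_c$ has a level $b$ with $b_v=d_v-a_v$ on $A$, so $U(b)\subseteq U_S\oplus U'$. Its rank is therefore at most $r$. By Nakayama's lemma, equality holds exactly when $b$ spans $S$. Thus $\Psi$ respects the filtrations, and on the graded pieces it maps the summand $(A,a,c)$ to the summand $c$ of \eqref{eq:summand}. There it is the tensor product of the map of Lemma~\ref{lem:core}, the inclusion of the constants in the Koszul complex, and identity maps. These are quasi-isomorphisms of bounded complexes of free $\cO$-modules, so their tensor product is a quasi-isomorphism. The filtrations are finite. By the five lemma, $\Psi$ is a quasi-isomorphism.

\emph{Counting.} By \eqref{eq:N}, the part of weight $m$ of $\bigoplus_{a,c}\cO Y_c\otimes\Sym U''_{A,a}$ is free of rank $N(A,m)$. It lies in degree $|A|$, and it is zero unless $A$ is a cut. In view of \eqref{eq:range} and the flatness of $\cO$, the two sides of \eqref{eq:main} become isomorphic after tensoring with $\cO$. Both are finitely generated abelian groups, so they have the same rank and the same $p$-primary part. Since $p$ was arbitrary, they are isomorphic.

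Finally, each $Y_c$ is an $\cO$-linear combination of products of Y-cycles. So the quotient of the integral homology by the submodule described in the statement vanishes after tensoring with $\cO$, for every $p$. This quotient is finitely generated in each weight, and is therefore zero.
\end{proof}

\subsection{Low degrees}\label{sec:low}

Let $v$ be a cut vertex of valence $\nu$, and put $\mu=\mu(\{v\})$. Then $P(\{v\})=\{0,\dots,\mu-2\}$, and for $n\geq2$
\[
N(\{v\},n)=\sum_{a=0}^{\mu-2}(\nu-2-a)\binom{n+\mu-a-3}{\mu-a-1}.
\]
Add and subtract the term $a=\mu-1$, which equals $\nu-\mu-1$, and use
\[
\sum_{a=0}^{\mu-1}\binom{n+\mu-a-3}{\mu-a-1}=\binom{n+\mu-2}{\mu-1},\qquad
\sum_{a=0}^{\mu-1}a\binom{n+\mu-a-3}{\mu-a-1}=\binom{n+\mu-2}{\mu-2}.
\]
The result is \eqref{eq:N1}. So for $i=1$ and $n\geq2$ the theorem reads
\[
H_1(C_n(\Gamma))\cong\Z^{\beta_1(\Gamma)}\oplus\cH_{1,2}(\Gamma)\oplus\bigoplus_v\Z^{N_1(v,n)}.
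\]
The two-particle case of \eqref{eq:H1}, which we quote from \cite{KP,HKRS}, identifies the remaining group:
\begin{equation}\label{eq:H12}
\cH_{1,2}(\Gamma)\cong\Z^{N_2+N_3}\oplus\Z_2^{N_3'}.
\end{equation}
This extends to disconnected graphs, since $\cH_{1,2}$ is additive over components.

For $i=2$ and $n\geq4$ we obtain
\[
H_2(C_n(\Gamma))\cong\cH_2(\Gamma)\oplus\bigoplus_{v}\Big(\Z^{\beta_1(\Gamma_v)N_1(v,n-1)}\oplus\cH_{1,2}(\Gamma_v)^{\oplus N_1(v,n-2)}\Big)\oplus\bigoplus_{|A|=2}\Z^{N(A,n)},
\]
where $v$ runs over the cut vertices. Together with \eqref{eq:H12} this gives \eqref{eq:1conn}. If there are no cut vertices, $P(\{x,y\})$ is defined by $a_x+a_y\leq\mu(\{x,y\})-2$, which gives \eqref{eq:2conn}. In a simple $3$-connected graph the cuts of size two are the pairs of adjacent vertices. They have $\mu=2$, which gives \eqref{eq:3conn}.

For $K_5$, the non-empty cuts that contribute to $H_3$ are the ten pairs and the ten triples. A pair leaves one cycle and has $N(A,n-1)=4(n-4)$. A triple has $\mu(A)=4$ and $P(A)=\{a\in\{0,1\}^3:|a|\leq2\}$, so $N(A,n)=8\binom{n-3}{3}+12\binom{n-4}{2}+6(n-5)$. This gives \eqref{eq:K5}.

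\section{Torsion and exchange classes}

\subsection{The growth of torsion}

Let $\Delta_j$ be the largest value of $\mu(A)$ over sets of at most $j$ vertices of valence at least three. It was shown in \cite{ADK22} that, when $\Delta_i>1$, the logarithm of the order of the $p$-torsion of $H_i(C_n(\Gamma))$ grows with degree less than $\Delta_i-1$. Theorem~\ref{thm:main} gives the exact growth of each cyclic summand.

For a prime power $q$, let $t_q(H)$ be the number of summands $\Z_q$ in the primary decomposition of $H$. Fix $i$, and for a cut $A$ put $k_q(A)=t_q(\cH_{i-|A|}(\Gamma_A))$.

\begin{theorem}\label{thm:torsion}
If $k_q(A)=0$ for every cut, then $t_q(H_i(C_n(\Gamma)))=0$ for all $n$. Otherwise, let $m$ be the largest value of $\mu(A)$ over the cuts with $k_q(A)>0$. Then for $n\geq2i$ the number $t_q(H_i(C_n(\Gamma)))$ is a positive polynomial in $n$ with leading term
\[
\frac{n^{m-1}}{(m-1)!}\sum_{\substack{A\text{ a cut}\\ \mu(A)=m}}k_q(A)\prod_{v\in A}(\nu(v)-2).
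\]
Moreover $m\leq\Delta_{i-1}$, and $m\leq\Delta_{i-2}$ if $q>2$.
\end{theorem}

\begin{proof}
Apply $t_q$ to \eqref{eq:main}. For $n\geq2i$ every term has $n-w\geq2|A|$, so \eqref{eq:lead} applies. The cores of degree zero are free, so $k_q(A)>0$ implies $|A|\leq i-1$. By \eqref{eq:H12}, the only torsion summands in degree one are copies of $\Z_2$. So for $q>2$ it implies $|A|\leq i-2$.
\end{proof}

Both bounds are attained. Attach to $K_{3,3}$ a path with $i-1$ new vertices, and attach many pendant edges to each of these. The new vertices form a cut $A$ with $\mu(A)=\Delta_{i-1}$. The core of $\Gamma_A$ is that of $K_{3,3}$, so $k_2(A)=1$. For the second bound, with $q=3$, use $K_{4,5}$ and $i-2$ new vertices. The group $H_2(C_3(K_{4,5}))$ has a summand $\Z_3$ by \cite{An}, and by \eqref{eq:main} and \eqref{eq:H12} this summand belongs to $\cH_2(K_{4,5})$.

\subsection{Graphs of valence at most three}

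Suppose now that all valences are at most three. A cut then has $P(A)=\{0\}$, so each multiplicity is a single binomial coefficient. The cores also simplify.

Call a set $B$ of trivalent vertices \emph{non-separating} if $\Gamma_B$ is connected. A \emph{theta subgraph} consists of three internally disjoint paths joining two branch vertices. On the non-separating sets of size $i$, consider the equivalence relation generated by
\[
B\cup\{u\}\sim B\cup\{v\},
\]
where $B$ is non-separating and $u,v$ are the branch vertices of a theta subgraph of $\Gamma_B$. The group $\cH_{i,2i}$ is generated by $i$ simultaneous Y-exchanges. For this group the alternative between an anyon phase and a Bose--Fermi phase, seen in \eqref{eq:H12}, holds in every degree.

\begin{theorem}\label{thm:cubic}
Let $\Gamma$ have valence at most three. Then $M_B^w\cong\Lambda^{w-2|B|}H_1(\Gamma_B)$ if $B$ is non-separating, and $M_B=0$ otherwise. The group $\cH_{i,2i}(\Gamma)$ is a direct sum of copies of $\Z$ and $\Z_2$, with one summand for each equivalence class of non-separating sets of size $i$.
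\end{theorem}

\begin{proof}
We may assume that $B$ consists of trivalent vertices, so that $W_B$ has rank $2|B|$. Fact~\ref{fact:exact}, applied with $A=B$ and with $A=\emptyset$, gives an exact sequence
\[
0\to H_1(\Gamma_B)\to H_1(\Gamma)\to W_B\to\widetilde H_0(\Gamma_B)\to0 .
\]
If $\Gamma_B$ is disconnected, then $\sum_{v\in B}L_v$ has rank less than $2|B|$, and $J_B=0$. If it is connected, then $H_1(\Gamma)\cong W_B\oplus H_1(\Gamma_B)$, and $J_B$ is generated by a volume form of $W_B$. This proves the first assertion.

It follows that $\cH_{i,2i}(\Gamma)$ has one generator for each non-separating set of size $i$. The relations are the images of the groups $\Lambda^2H_1(\Gamma_B)$, for $B$ non-separating of size $i-1$. The coefficient of $B\cup\{v\}$ is given, up to sign, by the natural map $\Lambda^2H_1(\Gamma_B)\to\Lambda^2W_v\cong\Z$.

Take the basis of $H_1(\Gamma_B)$ determined by a spanning tree. Two of its cycles are either disjoint or meet in a path. In the second case the path contains an edge, because valences are at most three, so the two cycles form a theta subgraph. The product of two disjoint cycles maps to zero. The product of two cycles that form a theta subgraph maps to a generator of $\Lambda^2W_v$ at each of the two branch vertices, and to zero elsewhere. Thus the relations are generated by those of the theta subgraphs, and each of these identifies two generators up to sign. An equivalence class contributes $\Z$ if its signs are consistent, and $\Z_2$ if they are not.
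\end{proof}

\begin{example}
Let $\Gamma=K_{3,3}$, so that $\beta_1=4$. The non-empty non-separating sets are the six vertices and the six pairs of non-adjacent vertices. In weights $2$, $3$ and $4$ the core complex is
\[
\Z^6\to\Z^6,\qquad \Z^4\to\Z^{12},\qquad \Z\to\Z^6\to\Z^6 .
\]
The first map has cokernel $\Z_2$ by \eqref{eq:H12}, and so is injective. For non-adjacent $u$ and $v$ we have $H_1(\Gamma)\cong W_u\oplus W_v$, so $\Lambda^3H_1(\Gamma)\to M_{\{u\}}^3\oplus M_{\{v\}}^3$ is an isomorphism. Hence the second map is split injective, and $\cH_{2,3}=\Z^8$. The third complex is the augmented cochain complex of the boundaries of two disjoint triangles, so $\cH_{3,4}=\Z$ and $\cH_{2,4}=\Z^2$.

The non-empty cuts are of two kinds. The nine adjacent pairs have $\mu=2$ and leave one cycle. The sets of size $k\geq3$ leave forests with $2k-3$ components. By Theorem~\ref{thm:main}, for $n\geq4$ and $i\geq2$ the group $H_i(C_n(K_{3,3}))$ is free of rank
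\[
10+9(n-3)\ \ (i=2),\qquad 1+9(n-4)+20\binom{n-4}{2}\ \ (i=3),\qquad \binom{6}{i}\binom{n-4}{2i-4}\ \ (i\geq4).
\]
This recovers the computation for $K_{3,3}$ in \cite{MS19}.
\end{example}

\end{document}
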